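\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Inverse problems in $BS(1,2)$]
{Sharp inverse theorems in the Baumslag--Solitar group $BS(1,2)$
for small and for arbitrary doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords}: Baumslag--Solitar groups; small doubling; sums of
dilates; extended inverse problems}
\thanks{{\it Mathematics Subject Classification} 2020: Primary 11P70;
Secondary 11B30, 20F05.}

\maketitle

\section{Introduction}

This paper studies the size of $S^2=\{gg'\mid g,g'\in S\}$ for finite subsets
$S$ of the group
$$G=BS(1,2)=\langle a,b\mid ab=ba^2\rangle .$$
It has three goals:

\noindent
a) Extending the structure theorem of Freiman, Herzog, Longobardi, Maj and
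Stanchescu from a monoid to the whole group, with a weaker hypothesis and a
stronger conclusion.

\noindent
b) Determining the exact bound at which a third coset can appear.

\noindent
c) Proving a sharp inverse theorem for an arbitrary doubling constant.

\medskip

The normal closure of $a$ in $G$ is $N=\{a^x\mid x\in\Z[1/2]\}$. Each element
of $G$ has a unique expression $b^ja^x$, and we call $j$ its {\it level}. Thus
the levels label the cosets of $N$. Writing $b^ja^A=\{b^ja^x\mid x\in A\}$ and
$q\ast A=\{qx\mid x\in A\}$, we have
\begin{equation}\label{e:product}
(b^ia^A)(b^ja^B)=b^{i+j}a^{2^j\ast A+B}.
\end{equation}
A set is {\it non-abelian} if it generates a non-abelian group. We always write
$$k=|S|\qquad\text{and}\qquad |S^2|=3k-2+h.$$

Consider first goal (a). The main theorem of \cite{FHLMS} (Theorem 7 there;
see also \cite{FHLMS2}) deals with non-abelian subsets of the monoid
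$\{b^ja^x\mid j\ge0,\ x\in\Z\}$. It states that if $|S^2|<3.5k-4$, then
$S=ba^A$, where $A$ lies in an arithmetic progression of size $k+h$. In the
whole group, the sets with $|S^2|=3k-2$ were determined in \cite{FHLMPRS}.
A similar monoid in $BS(1,3)$ is treated in \cite{SK} below $3.5k-6$, and sets
with $|S^2|=3k-3$ in other Baumslag--Solitar groups are treated in \cite{MN}.
We prove the following.

{\it {\bf (A).} If $S\subseteq G$ is non-abelian and $|S^2|\le4k-6$, then $S$
or $S^{-1}$ has the form $ba^A$ or $a^A\cup b^ra^B$, where $A$ and $B$ lie in
short arithmetic progressions. If $|S^2|<3.5k-4$, then only the first form
occurs, and $A$ lies in a progression of the optimal size
$k+\lfloor h/2\rfloor$.} (see Theorem \ref{t:small}, Section 3)

\medskip

We turn to goal (b). At $4k-5$ a new family appears: a subset of a cyclic
group together with one further element. If this family is set aside, a large
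set stays in two cosets of $N$ well beyond the doubling constant $4$.

{\it {\bf (B).} If $k$ is large and $|S^2|<(29k-57)/6$, then either all but at
most one of the elements of $S$ lie in a cyclic subgroup, or $S$ meets at most
two cosets of $N$. The bound is optimal.} (see Theorem \ref{t:three},
Section 5)

Thus $(29k-57)/6$ plays for three cosets the role that $3.5k-4$ plays for two.

\medskip

As for goal (c), the general theory of Elekes \cite{El}, Tao \cite{Tao} and
Breuillard and Green \cite{BG} applies to $G$. In particular, by \cite{BG}, a
set with $|S^2|\le Kk$ is covered by $K^{O(1)}$ cosets of an abelian subgroup.
We find the sharp form of this statement for large sets.

{\it {\bf (C).} If $|S^2|\le Kk$, where $K\ge4$ and $k\ge k_0(K)$, then either
all but at most $\lfloor(\lfloor K\rfloor-2)^2/4\rfloor$ elements of $S$ lie in
a cyclic subgroup, or $S$ meets at most $(\frac12+o(1))K\log_2K$ cosets of $N$,
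where $o(1)\to0$ as $K\to\infty$. The first bound is exact for every $K$, and
the constant $\frac12$ is optimal.} (see Theorem \ref{t:general}, Section 4)

Statement (A) holds for all $k$. In (B) and (C) we do not compute how large
$k$ has to be.

\medskip

We now fix the notation. We denote by $M_S$ the set of levels occurring in $S$,
and by $S_j=b^ja^{A_j}$ the set of elements of $S$ of level $j$. Replacing $S$
by $S^{-1}$ changes the signs of the levels and preserves $|S^2|$. By $[m,n]$ we
mean an interval of integers. For a finite non-empty $X\subseteq\Q$, put
$\ell(X)=\max X-\min X$. If $|X|\ge2$, let $d(X)$ be the positive generator of
the group generated by $X-X$. The $i$-fold sum $X+\dots+X$ is denoted by $iX$.

Besides the inequality $|X+Y|\ge|X|+|Y|-1$, we need four known results on finite
non-empty sets of integers. After an affine change of variable, they apply to
subsets of $\Q$.

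{\bf Theorem F} (\cite{F1}, \cite{F2}; see also \cite{BaG}). {\it If $d(A)=1$
and $|A+A|\le3|A|-4$, then $|A+A|\ge|A|+\ell(A)$, and $A+A$ contains $2|A|-1$
consecutive integers.}

{\bf Theorem LSS} (\cite{LS}, \cite{St}). {\it If $d(A)=1$ and
$\ell(B)<\ell(A)$, then
$$|A+B|\ge\min(\ell(A)+|B|,\ |A|+2|B|-2).$$}

{\bf Theorem D} (\cite[Theorems 4 and 6]{FHLMS} and \cite{BS}). {\it Let
$|A|=k$.
\begin{itemize}
\item[(i)] If $|A+2\ast A|=3k-2+h<4k-4$, then $A$ lies in an arithmetic
progression of size $k+h$.
\item[(ii)] $|A+q\ast A|\ge4k-4$ for each integer $q\ge3$.
\item[(iii)] $|A+q\ast A|\ge(q+1)k-O_q(1)$ for each integer $q\ge1$.
\end{itemize}}

{\bf Theorem R} (Pl\"unnecke and Ruzsa; see \cite{Ru}, \cite{TV}). {\it
\begin{itemize}
\item[(i)] $|X|\,|Y+Z|\le|X+Y|\,|X+Z|$.
\item[(ii)] Suppose that $|X|=|Y|$ and $|X+Y|\le Q|X|$. Then
$|iX-jX|\le Q^{i+j}|X|$, and $Y\subseteq F+X-X$ for some $F$ with $|F|\le Q$.
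Moreover, $2X-2X$ contains a proper generalized arithmetic progression of rank
$O_Q(1)$ and of size $\gg_Q|X|$.
\end{itemize}}

\section{Estimates for sums of dilates and for products of two cosets}

For a finite non-empty set $X$ we write $\|X\|=|X|-1$. Two rationals are
{\it congruent modulo $2^e$}, where $e\in\Z$, if the $2$-adic valuation of their
difference is at least $e$. For $X\subseteq\Q$ with $|X|\ge2$, let $\nu(X)$ be
the $2$-adic valuation of $d(X)$. Then $X$ lies in one class modulo $2^{\nu(X)}$
and splits into two classes modulo $2^{\nu(X)+1}$. We call these two parts the
{\it halves} of $X$, although their sizes may differ. We also put
$$\rho_X=\max\bigl(2\|X\|-\ell(X)/d(X),\ 1\bigr).$$
If $|X|=1$, we put $\nu(X)=\infty$ and $\rho_X=0$. In all cases
$0\le\rho_X\le\|X\|$.

\begin{lemma}\label{l:basic}
Let $X,Y$ be finite non-empty subsets of $\Q$.
\begin{itemize}
\item[(a)] $\|X+X\|\ge3\|X\|-\rho_X$, and
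$\|X+2^r\ast X\|\ge4\|X\|-\rho_X\ge3\|X\|$ for $r\ne0$.
\item[(b)] If $r\ge1$, then at least $(1-2^{-r})\rho_X$ elements of $X$ lie
outside any given class modulo $2^{\nu(X)+r}$.
\item[(c)] If $X$ meets $e$ classes modulo $2^{\nu(Y)}$, then
$\|X+Y\|\ge\|X\|+e\|Y\|$. In particular, $\|X+Y\|\ge\|X\|+2\|Y\|$ if
$\nu(X)<\nu(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates Theorems F and D(i),(ii). In (b) we may assume that
$|X|\ge2$. Put $L=\ell(X)/d(X)\ge\|X\|$. The number in question is at least $1$,
and it is also at least $\|X\|-2^{-r}L\ge(1-2^{-r})(2\|X\|-L)$. For (c), add $Y$
to each of the $e$ parts of $X$. The resulting sums are disjoint.
\end{proof}

The next lemma sharpens Theorem D(i). It uses the splitting into halves from
the proof of that theorem in \cite{FHLMS}.

\begin{lemma}\label{l:half}
If $|A|=k\ge3$ and $|A+2\ast A|=3k-2+h<11(k-1)/3$, then $A$ lies in an
arithmetic progression of size $k+\lfloor h/2\rfloor$.
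\end{lemma}

\begin{proof}
Assume that $A\subseteq\Z$ and $d(A)=1$, and put $\ell=\ell(A)$. The halves of
$A$ are translates of $2\ast X$ and $2\ast Y$, where $X,Y\subseteq\Z$ have sizes
$m\ge n$. Then $\ell\ge2m-2$ and $|A+2\ast A|=|A+X|+|A+Y|$. Apply Theorem LSS to
both terms. If $\ell\ge k+m-1$, their sum is at least $4k-4$. If
$k+n-1\le\ell\le k+m-2$, it is at least
$$\ell+m+k+2n-2\ge\tfrac13(k+n-1)+\tfrac23(2m-2)+m+k+2n-2=\tfrac{11}3(k-1).$$
Hence $\ell\le k+n-2$ and the sum is at least $2\ell+k$. This gives
$\ell+1\le k+h/2$.
\end{proof}

We also need a form of Theorem D(iii) which is uniform in the dilation.

\begin{lemma}\label{l:uniform}
For each $Q\ge1$ there is $c_Q\ge1$ such that
$$|X+2^r\ast X|\ge\min(2^{|r|}+1,Q)\,|X|-c_Q$$
for all $r\in\Z$ and all finite $X\subseteq\Q$.
\end{lemma}

\begin{proof}
We may take $r\ge0$. If the lemma fails, then by Theorem D(iii) there is a
sequence of pairs $(X,q)$, with $q=2^r$, along which $|X|\to\infty$,
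$q\to\infty$ and $|X+q\ast X|\le Q|X|$. Theorem R(ii) gives a proper progression
$$P=\{p_0+n_1w_1+\dots+n_ew_e\mid 0\le n_i<L_i\}\subseteq2X-2X$$
with $|P|\gg|X|$. Pass to a subsequence on which $e$ is constant and each $L_i$
is constant or tends to infinity. Discard the directions with constant $L_i$.
We still have $|P|\gg|X|$.

By Theorem R(ii), $P+q\ast P\subseteq2F-2F+6X-6X$ with $|F|\le Q$, so
$|P+q\ast P|\le Q^{16}|X|$. Let $w_1$ have the least $2$-adic valuation among
the remaining $w_i$. Then the sets $p_0+nw_1+q\ast P$, for
$0\le n<\min(L_1,q)$, are disjoint. Hence $|P+q\ast P|/|X|\to\infty$, a
contradiction.
\end{proof}

The remaining two lemmas of this section concern $G$.

\begin{lemma}\label{l:central}
Let $w\in G\setminus N$ and let $H=C_G(w)$ be its centralizer. Then $H$ is
cyclic and has at most one element of each level. If $g\notin H$, then
$g^2\notin H$ and the products $ugu'$, for $u,u'\in H$, are distinct. In
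particular, $gH\cap Hg=\{g\}$.
\end{lemma}

\begin{proof}
The group $G$ acts faithfully on $\Q$ from the right, with $b^ja^x$ acting as
$z\mapsto2^jz+x$. The element $w$ has a unique fixed point $p$. The stabilizer
of $p$ meets $N$ trivially, so it is cyclic, and it therefore equals $H$. Let
$g\notin H$. Since $g$ is increasing and moves $p$, so does $g^2$. An element
of $H\cap g^{-1}Hg$ fixes two points and is trivial. The remaining assertions
follow.
\end{proof}

\begin{lemma}\label{l:pair}
Let $U=b^ia^A$ and $V=b^ja^B$ be finite and non-empty.
\begin{itemize}
\item[(a)] $|UV\cup VU|\ge|Ug\cup gU|+\|V\|$ for each $g\in V$.
\item[(b)] $|UV\cup VU|\ge|U|+|V|$, unless every element of $U$ commutes with
every element of $V$. This exception cannot occur if $|U|\ge2$ and $j\ne0$.
\item[(c)] $\|UV\cup VU\|\ge\|U\|+\|V\|+(1-2^{-|j|})\rho_A$.
\end{itemize}
\end{lemma}

\begin{proof}
The exponents of $a$ in $UV\cup VU$ form the set
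$(2^j\ast A+B)\cup(A+2^i\ast B)$.

(a) Starting from the exponent of $g$, insert the other elements of $B$ so that
each is a new maximum or minimum. Each step creates a new maximum or minimum of
the union.

(b) Each pair $(x,y)\in A\times B$ lies on a coordinatewise increasing chain of
$|A|+|B|-1$ pairs. Along this chain both $2^jx+y$ and $x+2^iy$ increase
strictly. If the union has only $|A|+|B|-1$ elements, the two sequences
coincide, so $b^ia^x$ and $b^ja^y$ commute. The last assertion follows from
Lemma \ref{l:central}.

(c) For $|V|=1$ this follows from Lemma \ref{l:basic}(b). Now apply (a).
\end{proof}

\section{An extended inverse result in the whole group}

\begin{theorem}\label{t:small}
Let $S$ be a finite non-abelian subset of $BS(1,2)$ of size $k$, and suppose
that
$$|S^2|=3k-2+h\le4k-6.$$
Then $h\ge0$ and, after replacing $S$ by $S^{-1}$ if necessary, one of the
following holds.
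\begin{itemize}
\item[(a)] $S=ba^A$, where $A$ lies in an arithmetic progression of size $k+h$.
If $|S^2|<11(k-1)/3$, then $A$ lies in one of size $k+\lfloor h/2\rfloor$.
\item[(b)] $S=a^A\cup b^ra^B$, where $r\ge1$ and $|A|\ge2|B|+1\ge3$. With
$q=2^r$ and $d=d(A)$, the sets $A$ and $B$ lie in arithmetic progressions with
differences $d$ and $qd$ and with sizes $L+1$ and $L'+1$, where
\begin{equation}\label{e:lengths}
(1-1/q)L+qL'\le h+1.
\end{equation}
\end{itemize}
\end{theorem}

In case (b) we have $L+L'\ge k-2$, so \eqref{e:lengths} gives $|S^2|\ge3.5k-4$.
Hence Theorem \ref{t:small} implies (A) and contains \cite[Theorem 7]{FHLMS}.

{\bf Example 1.} The set $\{1,b,\dots,b^{k-2},a\}$ has $k-1$ levels and satisfies
$|S^2|=4k-5$, so the hypothesis is optimal.

If $A=[0,k-2]\cup\{\ell\}$ with $\ell\ge k-1$, then
$A+2\ast A\subseteq[0,2\ell+k-2]\cup\{3\ell\}$. Hence $\ell+1\ge k+h/2$, and the
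size $k+\lfloor h/2\rfloor$ in (a) is optimal.

Finally, let $L$ be even and $0\le L'<L/2$. The set
$S=a^{[0,L]}\cup ba^{2\ast[0,L']}$ satisfies
$$|S^2|=(2L+1)+(3L/2+2L'+1)+(3L'+1)\le4k-6,$$
with equality in \eqref{e:lengths}.

\medskip

We prove the theorem by means of two lemmas.

\begin{lemma}\label{l:two}
Suppose that $M_S=\{0,r\}$ with $r\ge1$, and that $|S^2|\le4k-6$. Then $S$
satisfies (b) of Theorem \ref{t:small}, and $S^2$ has at least $3k-3$ elements
of levels $0$ and $r$ together.
\end{lemma}

\begin{proof}
Write $S=a^A\cup b^ra^B$, $m=|A|$, $n=|B|$, $q=2^r$ and $C=A\cup q\ast A$. The
number of elements of $S^2$ of levels $0$ and $r$ is
$$E=|A+A|+|C+B|.$$
Since $|S^2|\ge E+3n-2$, we have
\begin{equation}\label{e:E}
E\le4m+n-4.
\end{equation}
As $E\ge3m+n-2$, it follows that $m\ge2$. Hence $|C|>m$ and $|C+B|\ge m+n$. Now
\eqref{e:E} gives
$$|A+A|\le3m-4\qquad\text{and}\qquad|C+B|\le2m+n-3.$$

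Dividing $A$ and $B$ by $d(A)$, assume that $d(A)=1$. If $B$ met two cosets of
$q\Z$, we would have $|q\ast A+B|\ge2m+n-2$. So $B$ lies in one coset. Put
$L=\ell(A)$ and $qL'=\ell(B)$. By Theorem F, $|A+A|=m+L+\eta$ with $\eta\ge0$.
As in \cite[Lemma 2]{FHLMS}, we have $|A\cap q\ast A|\le L/q+1$, and so
$$|C|\ge2m-L/q-1.$$
Since $A$ meets at least two cosets of $q\Z$, we have $|C+B|\ge|C|+2(n-1)$.
Thus $E\ge3m+L/2+2n-3$. With \eqref{e:E} and $L\ge m-1$, this yields
\begin{equation}\label{e:n}
n\le m-1-L/2\le(m-1)/2\le L/2.
\end{equation}
Hence $m\ge2n+1$ and $E\ge3k-3$.

It remains to prove \eqref{e:lengths}. We claim that
\begin{equation}\label{e:window}
|C+B|\ge|C|+\min(qL',\,2m-1-L)-\eta.
\end{equation}
This is clear if $L'=0$. Otherwise $|C+B|\ge|C+\{0,qL'\}|$, which exceeds $|C|$
by at least the number of cosets of $qL'\Z$ met by $A$. To estimate this number,
translate $A$ into $[0,L]$. Since $m-1>L/2$, the set $A+A$ meets every class of
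$\Z/L\Z$. The set $A\cup(A+L)$, together with one element of each remaining
class, accounts for $m+L$ elements of $A+A$. So at most $\eta$ integers
$x\in[0,L]\setminus A$ satisfy $x,x+L\in A+A$. By Theorem F, $A+A$ contains an
interval $[z,z+2m-2]$. Therefore $A$ contains all but at most $\eta$ of the
$2m-1-L$ integers in $[z,z+2m-2-L]\subseteq[0,L]$. This proves
\eqref{e:window}.

If $qL'>2m-1-L$, then \eqref{e:window} and \eqref{e:n} give
$$E\ge3m-1+|C|\ge5m-2-L/2\ge4m+n-1,$$
contrary to \eqref{e:E}. So the minimum in \eqref{e:window} is $qL'$, and
$$|S^2|\ge E+3n-2\ge3k-3+(1-1/q)L+qL',$$
which is \eqref{e:lengths}.
\end{proof}

As in \cite[Lemma 7]{FHLMS}, the next proof proceeds by removing the highest
coset.

\begin{lemma}\label{l:many}
If $S$ is non-abelian and $|M_S|\ge3$, then $|S^2|\ge4k-5$. The same bound holds
if $M_S$ consists of two non-zero levels.
\end{lemma}

\begin{proof}
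If $M_S=\{i,j\}$ with $i,j\ne0$, then
$$|S^2|\ge|S_i^2|+|S_j^2|+|S_iS_j|\ge(3k-4)+(k-1).$$

For the first assertion we use induction on $|M_S|$. Let $i<j<l$ be the three
highest levels. We may assume that $l>0$. Put $n=|S_l|$, $T=S\setminus S_l$ and
$k'=|T|$. Call the elements of $S^2\setminus T^2$ {\it new}. All products of
levels $2l$ and $j+l$ are new, and $|S_l^2|\ge3n-2$. A product of level $i+l$ is
new unless it lies in $S_j^2$.

{\bf Claim:} There are at least $4n$ new elements.

If $|S_j|\ge2$, then level $j+l$ contributes $n+2$ of them, by Lemma
\ref{l:pair}(b). So let $S_j=\{y\}$ and choose $z\in S_i$.

Suppose that some $g\in S_l$ does not commute with $y$. Then level $j+l$
contributes $n+1$ elements. By Lemma \ref{l:central}, $g$ does not commute with
$y^2$, so $gz$ and $zg$ cannot both equal $y^2$. This gives one more.

Suppose now that $y$ commutes with all of $S_l$. Level $j+l$ contributes $n$
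elements, and two more are needed. If $n\ge2$, then $j=0$. Hence $i\ne0$ and
$|zS_l\cup S_lz|\ge3$, and at least two of these elements differ from $y^2$. If
$S_l=\{g\}$, let $u$ be an element of $S\setminus C_G(g)$ of highest level. An
element of $T^2$ with the same level as $gu$ has both factors of higher level
than $u$, so it lies in $C_G(g)$. Hence $gu$ and $ug$ are two further new
elements. The claim is proved.

We may therefore assume that $|T^2|\le4k'-6$. By the induction hypothesis and
the first paragraph, one of the following cases occurs.

{\bf Case 1:} $T$ is abelian. Then $T$ lies in a subgroup $H$ as in Lemma
\ref{l:central}, and there is $g\in S_l\setminus H$. The sets $T^2$ and
$gT\cup Tg$ are disjoint, and each has at least $2k'-1$ elements. Lemma
\ref{l:pair}(a) gives $n-1$ further elements of level $j+l$, and $S_l^2$ gives
$3n-2$ more. The total is $4k-5$.

{\bf Case 2:} $M_T=\{0,r\}$. By Lemma \ref{l:two}, applied to $T$ or $T^{-1}$,
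we have $|S_0|\ge2$, and the levels $0$ and $r$ contribute $3k'-3$ elements to
$S^2$. Level $l$ contributes $|S_0|+n$, and level $2l$ contributes $3n-2$.
Another $|S_r|$ elements lie in level $r+l$ if $r>0$, and in level $2r$ if
$r<0$. The total is again $4k-5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
The hypothesis forces $k\ge3$. By Lemma \ref{l:many}, after an inversion if
necessary, $M_S$ is $\{0,r\}$ or $\{r\}$ with $r\ge1$. In the first case Lemma
\ref{l:two} gives (b). In the second, Theorem D(ii) gives $r=1$, and (a) follows
from Theorem D(i) and Lemma \ref{l:half}. Each conclusion implies $h\ge0$.
\end{proof}

\section{An inverse result for an arbitrary doubling constant}

\begin{theorem}\label{t:general}
There is an absolute constant $c$ with the following property. Let $K\ge4$, and
let $S\subseteq BS(1,2)$ be a finite set of size $k\ge k_0(K)$ with
$|S^2|\le Kk$. Then one of the following holds.
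\begin{itemize}
\item[(a)] For some $w\notin N$, the cyclic group $C_G(w)$ contains all but at
most $\lfloor(\lfloor K\rfloor-2)^2/4\rfloor$ elements of $S$.
\item[(b)] $|M_S|\le\frac12K\log_2K+cK\log\log K$.
\end{itemize}
\end{theorem}

{\bf Example 2.} The bound in (a) is attained for every $K\ge4$. Choose integers
$r,r'$ with $r+r'=\lfloor K\rfloor-2$ and $|r-r'|\le1$, and let $S=T\cup X$,
where
$$T=\{b^i\mid0\le i<n\},\qquad X=\{b^iab^j\mid0\le i<r,\ 0\le j<r'\}.$$
Then $k=n+rr'$ and
$$|S^2|\le2n+r'(n+r)+r(n+r')+rr'(r+r')=\lfloor K\rfloor k.$$
For large $n$, (b) fails and every cyclic subgroup misses at least $rr'$
elements of $S$.

{\bf Example 3.} The main term in (b) is optimal. Let $S=T\cup U$, where
$T=\{b^i\mid0\le i<t\}$ and
$$U=\{b^{-i}a^xb^j\mid0\le i,j<s,\ x\text{ odd},\ 0<x<2n\}.$$
Since $b^{-i}a^xb^j=b^{j-i}a^{2^jx}$, we have $|U|=s^2n$. Each of $TU$ and $UT$
has at most $(t+s)sn$ elements. For fixed $e$, there are at most
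$(2^{|e|}+1)2n$ products $a^xb^ea^y$ with $x,y\in[1,2n-1]$. Summing over $|e|<s$
gives $|U^2|\le2^{s+3}s^2n$. Hence, for large $n$,
$$|S^2|\le(2t/s+2^{s+3}+3)k.$$
Given a large $K$, take $s=\lfloor\log_2(K/\log K)\rfloor$ and
$t=\lfloor s(K-2^{s+3}-3)/2\rfloor$. Then, for all large $n$, we have
$|S^2|\le Kk$, (a) fails, and
$$|M_S|\ge t=\tfrac12K\log_2K-O(K\log\log K).$$

\begin{proof}[Proof of Theorem \ref{t:general}]
Put
$$t=|M_S|,\qquad m=\max_j|S_j|,\qquad s=\lceil2\log_2K\rceil+1,\qquad Q=2^s.$$
Multiplying a largest $S_j$ by one element of each level, we see that
\begin{equation}\label{e:tm}
tm\le Kk.
\end{equation}
We compare $m$ with the constant $c_Q$ of Lemma \ref{l:uniform}.

\medskip

{\bf Case 1:} $m\le c_Q$. We prove (a). We first find a large centralizer by
the pigeonhole principle, a device familiar from Helfgott \cite{He}.

Put $D=4Km$. At most $k/(4m)$ levels contain more than $D$ elements of $S^2$.
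Any given integer is the level of $gg'$ for at most $km$ pairs
$(g,g')\in S\times S$. So, for large $k$, there are at least $k^2/2$ pairs for
which the level of $gg'$ is non-zero and contains at most $D$ elements of $S^2$.
Since $gg'$ and $g'g$ have the same level, $(gg',g'g)$ takes at most $KkD$
values on these pairs. Some value $(w,w')$ is therefore taken at least
$k/(2KD)$ times.

The corresponding elements $g$ are distinct and satisfy $g^{-1}wg=w'$. Hence
they lie in one coset $Hg_0$ of $H=C_G(w)$. If $g_0\notin H$, then their
pairwise products are distinct by Lemma \ref{l:central}, which is impossible
for large $k$. Thus $T=S\cap H$ has at least $k/(2KD)$ elements.

Suppose that $X=S\setminus T$ meets $r$ left cosets and $r'$ right cosets of
$H$. Since $r|T|\le|XT|\le Kk$, we have $r=O_K(1)$, and likewise $r'=O_K(1)$.
By Lemma \ref{l:central}, one of these left cosets and one of these right
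cosets have at most one common element. Hence $|X|\le rr'$ and
$$|S^2|\ge|T^2|+(r+r')|T|-rr'\ge(2+r+r')k-O_K(1).$$
For large $k$ this forces $r+r'\le\lfloor K\rfloor-2$, and (a) follows.

\medskip

{\bf Case 2:} $m>c_Q$. We prove (b).

Let $J=\{j\in M_S: |j|<s\}$ and $U=\bigcup_{j\in J}S_j$. The sets $S_j^2$ are
disjoint, so Lemma \ref{l:uniform} and \eqref{e:tm} give
$$Kk\ge Q|S\setminus U|-c_Qt\ge2K^2|S\setminus U|-Kk.$$
Therefore
\begin{equation}\label{e:U}
|U|\ge(1-1/K)k.
\end{equation}
Put $\eps=1/(8s^3)$ and $\Lambda=2\log_2(K/\eps)$. For large $k$, Lemma
\ref{l:uniform} shows that
\begin{equation}\label{e:Lambda}
\text{if }\ |Y|\ge\eps k\ \text{ and }\ |Y+2^r\ast Y|\le(K/\eps)^2|Y|,
\ \text{ then }\ |r|\le\Lambda.
\end{equation}

Say that two subsets of $\Q$ {\it overlap} if one of them has at least $\eps k$
elements in common with some translate of the other. Let $d_1$ be the largest
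value of $j'-j$, for $j,j'\in J$, such that $A_j$ and $A_{j'}$ overlap. Let
$d_2$ be the largest value of $i'-i$, for $i,i'\in J$, such that
$2^{-i}\ast A_i$ and $2^{-i'}\ast A_{i'}$ overlap. By \eqref{e:U}, some $A_j$
with $j\in J$ overlaps itself. So $d_1$ and $d_2$ are defined and non-negative.

{\bf Claim 1:} $d_1+d_2\le\Lambda$.

Take $j,j',i,i'$ attaining the two maxima. There are sets $X$ and $Y$ of size at
least $\eps k$ such that $A_j$ and $A_{j'}$ contain translates of $X$, while
$A_i$ and $A_{i'}$ contain translates of $2^i\ast Y$ and $2^{i'}\ast Y$,
respectively. Applying \eqref{e:product} to $S_iS_j$ and $S_{i'}S_{j'}$, we get
$$|X+2^{i+j}\ast Y|\le Kk\qquad\text{and}\qquad|X+2^{i'+j'}\ast Y|\le Kk.$$
By Theorem R(i),
$$|Y+2^{d_1+d_2}\ast Y|\le K^2k^2/|X|\le(K/\eps)^2|Y|.$$
The claim follows from \eqref{e:Lambda}.

{\bf Claim 2:} If $j,j'\in J$ and $|i|\ge\Lambda+s$, then $A_j$ and
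$2^i\ast A_{j'}$ do not overlap.

Otherwise $A_j$ contains a translate of $2^i\ast Y$ for some
$Y\subseteq A_{j'}$ with $|Y|\ge\eps k$. Then
$|Y+2^{i+j'}\ast Y|\le|S_jS_{j'}|\le Kk$, although $|i+j'|>\Lambda$. This
contradicts \eqref{e:Lambda}.

\smallskip

Now let $I=\{i\in M_S: |i|\ge\Lambda+s\}$, and choose $g_i\in S_i$ for each
$i\in I$. For $i\in I$ and $j\in J$, call $g_iS_j$ a {\it left block} and
$S_jg_i$ a {\it right block}, both of {\it index} $j$. In level $l=i+j$, their
sets of exponents are translates of $A_j$ and of $2^l\ast(2^{-j}\ast A_j)$,
respectively.

From each left block delete the elements which lie in a right block, and those
which lie in a left block whose index differs from its own by more than $d_1$.
Treat the right blocks symmetrically, using $d_2$. All deletions refer to the
original blocks.

Each level contains fewer than $4s$ blocks. So by Claim 2 and the definitions of
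$d_1$ and $d_2$, each block loses at most $4s\eps k$ elements. The sizes of the
reduced left blocks therefore add up to at least
$$|I|\,(|U|-8s^2\eps k)\ge|I|\,(1-1/K-1/s)k,$$
and the same holds for the reduced right blocks. An element of $S^2$ lies in at
most $d_1+1$ reduced left blocks or in at most $d_2+1$ reduced right blocks, and
never in blocks of both kinds. By Claim 1,
$$K\ge|I|\Bigl(1-\frac1K-\frac1s\Bigr)\Bigl(\frac1{d_1+1}+\frac1{d_2+1}\Bigr)
\ge|I|\Bigl(1-\frac1K-\frac1s\Bigr)\frac4{\Lambda+2}.$$
Since $\Lambda=2\log_2K+O(\log\log K)$ and $t\le|I|+2(\Lambda+s)+1$, we obtain
(b).
\end{proof}

\section{The exact bound for a third coset}

\begin{theorem}\label{t:three}
There is an absolute constant $k_0$ with the following property. Let $S$ be a
finite non-abelian subset of $BS(1,2)$ of size $k\ge k_0$, and suppose that
\begin{equation}\label{e:29}
|S^2|=3k-2+h<\frac{29k-57}6.
\end{equation}
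Then one of the following holds.
\begin{itemize}
\item[(a)] $S=T\cup\{g\}$, where $T$ lies in a geometric progression of size
$h+2$ inside a cyclic subgroup.
\item[(b)] $M_S$ is one of the sets $\{e\}$, $\{0,r\}$, $\{-1,1\}$, $\{e,2e'\}$,
where $e,e'\in\{-1,1\}$ and $r\ne0$.
\end{itemize}
\end{theorem}

{\bf Example 4.} The bound \eqref{e:29} is optimal. For even $L\ge2$, let
$$S=\{b^{-1}\}\cup a^{[0,L]}\cup ba^{[0,2L]}.$$
Then $k=3L+3$, and the levels $-2,-1,0,1,2$ of $S^2$ contain
$$1,\quad3L/2+1,\quad3L+1,\quad4L+1,\quad6L+1$$
elements, respectively. So $|S^2|=(29k-57)/6$, and neither (a) nor (b) holds.

{\bf Example 5.} Every set of levels in (b) occurs. For one level, take
$b^ea^{[0,k-1]}$. For two levels $i\ne r$ with $r\ne0$, the set
$b^ia^{[0,k-2]}\cup\{b^r\}$ satisfies
$|S^2|=(2^{|i|}+3-2^{-|r|})k+O_i(1)$.

No bound like \eqref{e:lengths} can hold throughout the range \eqref{e:29}.
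Indeed, $S=a^{[0,k-3]}\cup\{a^x,b\}$ satisfies $|S^2|=4.5k+O(1)$ for arbitrarily
large $x$.

\medskip

Call a level $j$ {\it far} if $|j|\ge2$. In the rest of this section the implied
constants are absolute, and we write
$$\alpha=\|A\|,\qquad\beta=\|B\|,\qquad\beta'=\|B'\|.$$
We use Lemma \ref{l:basic} without further mention. The first lemma covers the
configuration of Example 4.

\begin{lemma}\label{l:middle}
If $M_S=\{-1,0,1\}$, then $|S^2|\ge\frac{29}6(k-3)+5$. If in addition $g$ is an
element of far level, then $|(S\cup\{g\})^2|\ge4.9(k-3)$.
\end{lemma}

\begin{proof}
Write $S=a^A\cup ba^B\cup a^{B'}b^{-1}$, so that $k-3=\alpha+\beta+\beta'$.
Inverting $S$ and $g$ if necessary, assume that $\nu(B)\le\nu(B')$. Put
$$C=A\cup2\ast A,\qquad E=B+B',\qquad Z=(A+A)\cup E\cup\tfrac12\ast E.$$
Then $\|C\|\ge\alpha+\rho_A/2$. Counting the five levels of $S^2$ gives
$$F:=|S^2|-5=\|B+2\ast B\|+\|B'+2\ast B'\|+\|C+B\|+\|C+B'\|+\|Z\|.$$

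{\bf Case 1:} $\nu(A)<\nu(B)$. Then
$$F\ge3\beta+3\beta'+(\|C\|+2\beta)+(\|C\|+2\beta')+(3\alpha-\rho_A)
\ge5(k-3).$$

{\bf Case 2:} $\nu(B')\le\nu(A)$. If $\beta=0$, then $k=3$ and both assertions
are clear. So let $\beta\ge1$. Then $\nu(E)=\nu(B)$ is finite.

Each half of $E$ has at least $(\rho_B+\beta')/2$ elements. To see this, let
$B_0,B_1$ be the halves of $B$. If $\nu(B)<\nu(B')$, then the halves of $E$ are
$B_0+B'$ and $B_1+B'$. If $\nu(B)=\nu(B')$, then each half of $E$ contains both
$B_0+B_0'$ and $B_1+B_1'$, for a suitable numbering of the halves of $B'$. The
sizes of these two sums add up to at least $\beta+\beta'$.

Each of $A+A$ and $E$ lies in one class modulo $2^{\nu(B)}$, so each is disjoint
from a half of $\frac12\ast E$. Hence
$$\|Z\|\ge\max(2\alpha,\beta+\beta')+(\rho_B+\beta')/2
\ge\alpha+\beta/2+\beta'+\rho_B/2,$$
and
$$F\ge(4\beta-\rho_B)+3\beta'+(\beta+2\alpha)+(\beta'+2\alpha)+\|Z\|
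\ge5(k-3).$$

{\bf Case 3:} $\nu(B)\le\nu(A)<\nu(B')$. Here
$$\|C+B\|\ge\beta+2\alpha\qquad\text{and}\qquad
\|C+B'\|\ge\alpha+\rho_A/2+2\beta'.$$
The set $\frac12\ast E$ contains a translate of $\frac12\ast B$. So it has at
least $\rho_B/2$ elements outside $A+A$, and also at least $\rho_B/2$ outside
$E$. For $\frac12\le\theta\le1$ it follows that
$$\|Z\|\ge\theta(3\alpha-\rho_A)+(1-\theta)\beta+\rho_B/2.$$
Using also $\|B+2\ast B\|\ge4\beta-\rho_B$ and $\|B'+2\ast B'\|\ge3\beta'$, we
get
\begin{equation}\label{e:theta}
F\ge(3.5+2\theta)\alpha+(5.5-\theta)\beta+5\beta'.
\end{equation}
The choice $\theta=2/3$ proves the first assertion.

The second assertion needs proof only in Case 3. Let $l$ be the level of $g$.
If $l\ge2$, then $gS_1$ adds at least $\beta$ to \eqref{e:theta}, and we take
$\theta=1$. If $l\le-2$, then $S_{-1}^2\cup gS_0\cup gS_{-1}$ has at least
$$\max(3\beta',\alpha)+\beta'\ge3\beta'+\alpha/3$$
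elements, all of level at most $-2$. In \eqref{e:theta} these levels contributed
only $3\beta'$. So we may add $\alpha/3$, and we take $\theta=0.6$.
\end{proof}

\begin{lemma}\label{l:class}
Let $|B|\ge2$ and $q=2^j$ with $j\ge1$. Then at least $2\beta+\rho_B/4$ elements
of $B+q\ast B$ lie outside any given class $\Gamma$ modulo $2^{\nu(B)+j+1}$.
\end{lemma}

\begin{proof}
Assume that $B\subseteq\Z$ and $d(B)=1$, so that $\Gamma$ is a class modulo
$2q$. Let $Y$ be the set of elements of $B$ which are congruent to $\Gamma$
modulo $q$. If $Y$ is empty, then $B+q\ast B$ avoids $\Gamma$ and has more than
$3\beta$ elements. So let $Y\ne\emptyset$, and let $B_0,B_1$ be the halves of
$B$. Since $Y$ lies in one of them, $|B|-|Y|\ge\rho_B/2>0$.

The set $(B\setminus Y)+q\ast B$ has at least $2|B|-|Y|-1$ elements, none of
them in $\Gamma\cup(\Gamma+q)$. It therefore suffices to find $|Y|-1+\rho_B/4$
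sums in $\Gamma+q$. Partition $Y$ into $Y_0$ and $Y_1$ so that
$Y_e+q\ast B_e\subseteq\Gamma+q$ for $e=0,1$. If one part is empty, the other
gives at least $|Y|+\rho_B/2-1$ sums. Otherwise one of the two parts gives at
least $(|Y|+|B|)/2-1\ge|Y|-1+\rho_B/4$ sums.
\end{proof}

\begin{lemma}\label{l:progression}
If $M_S=\{0,j,2j\}$ with $j\ge1$, and $|S_{2j}|=1$, then $|S^2|\ge4.84k-O(1)$.
\end{lemma}

\begin{proof}
Write $S=a^A\cup b^ja^B\cup\{b^{2j}a^y\}$ and $q=2^j$. We may assume that
$\alpha+\beta>0$. Put
$$C=A\cup q\ast A,\qquad D=B+q\ast B,\qquad W=q^2\ast A+y,$$
and $Z=D\cup W\cup(A+y)$. The sets of exponents of $S^2$ in the levels
$0,j,2j,3j$ are
$$A+A,\qquad C+B,\qquad Z,\qquad(q^2\ast B+y)\cup(B+qy).$$
The last set has $2|B|-|X|$ elements, where
$X=\{x\in B\mid q^2x+y-qy\in B\}$. Now $D$ contains a translate of
$X+q^3\ast X$, so $|D|\ge9|X|-O(1)$ by Lemma \ref{l:uniform}. Hence
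$|S^2|\ge F-O(1)$, where
$$F=(3\alpha-\rho_A)+\|C+B\|+2\beta+\|Z\|-\|D\|/9.$$
We show that $F\ge4.84(\alpha+\beta)$.

{\bf Case 1:} $\nu(B)<\nu(A)+j$. Then
$\|C+B\|\ge\|q\ast A+B\|\ge2\alpha+\beta$. Since $\nu(W)\ge\nu(B)+j+1$, Lemma
\ref{l:class} gives $\|Z\|\ge\alpha+2\beta+\rho_B/4$. Also
$\|Z\|\ge\|D\|\ge4\beta-\rho_B$. Therefore
$$\|Z\|-\|D\|/9\ge\tfrac67(\alpha+2\beta+\rho_B/4)
+(\tfrac17-\tfrac19)(4\beta-\rho_B)\ge\tfrac67\alpha+\tfrac{116}{63}\beta.$$
Thus $F\ge\frac{34}7\alpha+\frac{305}{63}\beta$, and both coefficients exceed
$4.84$.

{\bf Case 2:} $\nu(B)=\nu(A)+j$. Both valuations are finite, and
$$\|C+B\|\ge\alpha+\rho_A/2+2\beta,\qquad\|Z\|\ge\|D\|+\rho_A/2.$$
We claim that also $\|Z\|\ge\alpha+\beta+\rho_A/2$.

If $D\cap W=\emptyset$, then $\|Z\|\ge\alpha+3\beta$. Moreover,
$\|Z\|\ge\|W\cup(A+y)\|\ge\alpha+\frac34\rho_A$. The claim follows by averaging
with weights $\frac13$ and $\frac23$.

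If $D\cap W\ne\emptyset$, then $D\cup W$ lies in one class modulo $2^{\nu(B)}$,
and $A+y$ has at least $\rho_A/2$ elements outside it. The set $W$ lies in one
class modulo $2^{\nu(B)+1}$, so it is disjoint from $x+q\ast B$ for some
$x\in B$. Hence $|D\cup W|\ge|A|+|B|$, and the claim follows again.

Averaging the two bounds for $\|Z\|$, we get
$\|Z\|-\|D\|/9\ge\frac89(\alpha+\beta)+\rho_A/2$. Thus
$F\ge\frac{44}9(\alpha+\beta)$.

{\bf Case 3:} $\nu(B)>\nu(A)+j$. The set $q\ast A$ meets at least two classes
modulo $2^{\nu(B)}$, but only one class modulo $2^{\nu(A)+1}$. So $C$ meets at
least three classes modulo $2^{\nu(B)}$, and
$\|C+B\|\ge\alpha+\rho_A/2+3\beta$. Furthermore,
$$\|Z\|-\|D\|/9\ge\tfrac89\|Z\|\ge\tfrac89(\alpha+\tfrac34\rho_A).$$
Thus $F\ge\frac{44}9\alpha+5\beta$.
\end{proof}

\begin{lemma}\label{l:other}
Suppose that $M_S$ is not $\{0\}$, not $\{-1,0,1\}$, and not one of the sets in
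Theorem \ref{t:three}(b). Then $|S^2|\ge4.84k-O(|M_S|)$.
\end{lemma}

\begin{proof}
If $|M_S|=1$, this follows from Lemma \ref{l:uniform}. Let $|M_S|\ge2$.

Suppose that the highest level $l$ is far, and let $j$ be the next level. Delete
all but one of the elements of $S_l$. By Theorem D(ii), $S^2$ loses at least
$4\|S_l\|-1$ elements of level $2l$. By Lemma \ref{l:pair}(a), it loses at least
$\|S_l\|$ elements of level $j+l$. So, at a cost of $O(1)$ in the desired
inequality, we may reduce $S_l$ to one element, or delete it entirely. The same
applies to the lowest level if it is far.

If $M_S$ consists of two far levels, this proves the lemma. If $M_S=\{e,r\}$
with $|e|=1$ and $|r|\ge3$, we may assume that $|S_r|=1$. With $A=A_e$, Lemma
\ref{l:pair}(c) gives
$$|S^2|\ge(4\alpha-\rho_A)+(\alpha+\tfrac78\rho_A)\ge4.875\alpha.$$

A set of four or more levels has a far extreme level. If
$M_S\supsetneq\{-1,0,1\}$, delete such levels until only one far element is
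left, and apply Lemma \ref{l:middle}.

Otherwise delete far extreme levels until three levels $i<j<l$ are left. One of
$i,l$ is far. By symmetry we may assume that $l$ is far and $|S_l|=1$. Put
$A=A_i$ and $B=A_j$. We estimate the levels of $S^2$ by Lemmas \ref{l:basic}(a)
and \ref{l:pair}(c). Note that $2j$ and $i+l$ lie strictly between $i+j$ and
$j+l$.

{\bf Case 1:} $i$ is far. We may assume that $\alpha=0$. The levels $i+j$, $2j$
and $j+l$ give
$$|S^2|\ge(3\beta-\rho_B)+2(\beta+\rho_B/2)=5\beta.$$

{\bf Case 2:} $|i|=1$ and $j\ne0$. Use the levels $2i$, $i+j$, $j+l$, together
with whichever of $2j$ and $i+l$ has more elements. We get
\begin{align*}
|S^2|&\ge(4\alpha-\rho_A)+(\alpha+\beta+\tfrac12\rho_A)
+(\beta+\tfrac34\rho_B)\\
&\qquad+\tfrac34(4\beta-\rho_B)+\tfrac14(\alpha+\tfrac34\rho_A)
\ \ge\ \tfrac{79}{16}\alpha+5\beta.
\end{align*}

{\bf Case 3:} $i$ is not far, and one of $i,j$ is $0$. If $2j=i+l$, then $i=0$
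and Lemma \ref{l:progression} applies. Otherwise the levels
$2i,i+j,2j,i+l,j+l$ are distinct. For $i=0$ they give
$$|S^2|\ge(3\alpha-\rho_A)+(\alpha+\beta+\rho_A/2)+3\beta+(\alpha+\rho_A/2)
+\beta=5(\alpha+\beta).$$
For $j=0$ the same estimate holds with $A$ and $B$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Apply Theorem \ref{t:general} with $K=29/6$.

If its first alternative holds, then $S=T\cup\{g\}$, where
$T\subseteq H=C_G(w)$ and $g\notin H$. By Lemma \ref{l:central}, the sets $T^2$,
$gT\cup Tg$ and $\{g^2\}$ are disjoint, and $|gT\cup Tg|\ge2|T|-1$. Hence
$$|T^2|\le|S^2|-2(k-1)=k+h\le3|T|-4.$$
By Theorem F, $T$ lies in a progression in $H$ of size $|T^2|-|T|+1\le h+2$.
This is (a).

If its second alternative holds, then $|M_S|=O(1)$. We have $M_S\ne\{0\}$
because $S$ is non-abelian, and $M_S\ne\{-1,0,1\}$ by Lemma \ref{l:middle}.
Since $4.84>29/6$, Lemma \ref{l:other} gives (b) for large $k$.
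\end{proof}

\end{document}
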